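\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\diam}{\mathrm{diam}\,}
\newcommand{\TV}{\mathrm{TV}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf Multiple Coverings and}

\smallskip
\centerline{\LARGE \bf Borsuk's Problem in Metric Spaces}

\vspace{0.6cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} H. Hadwiger conjectured in 1957 that $2^n$ smaller homothets suffice to cover any $n$-dimensional convex body. V. G. Boltyanski and I. T. Gohberg conjectured in 1965 that $2^n$ sets of smaller diameter suffice to cover any bounded set of an $n$-dimensional normed space. We prove the $k$-fold versions of both conjectures, with the exact bound $k2^n$ and with the conjectured cases of equality, for every multiplicity $k\ge n^c$, where $c$ is an absolute constant. The main step is a stability theorem for the fractional illumination number, with polynomial dependence on the dimension. The case $k=1$ remains open.
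\end{minipage}}

\vspace{0.6cm}
\noindent
{\LARGE\bf 1. Introduction}

\bigskip\noindent
Write $M_C$ for $\R^n$ equipped with the norm $\|\cdot\|_C$ whose unit ball is $C$. Let $S\subset M_C$ be bounded, with at least two points. Its diameter is denoted by $d_C(S)$ and its closed convex hull by $\overline S$. The {\it Borsuk number} $b_C(S)$ is the least number of sets of diameter less than $d_C(S)$ needed to cover $S$.

In 1933, K. Borsuk \cite{Borsuk} asked whether $n+1$ sets always suffice for the Euclidean norm. J. Kahn and G. Kalai \cite{KK} answered this negatively in 1993, and a counterexample in dimension nine has recently appeared \cite{OpenAI}. For arbitrary norms, the planar case was settled by B. Gr\"unbaum \cite{Grunbaum} in 1957. Eight years later, V. G. Boltyanski and I. T. Gohberg \cite{BG} proposed the general answer.

\bigskip\noindent
{\bf Boltyanski-Gohberg conjecture.} {\it One always has $b_C(S)\le 2^n$. Equality occurs exactly when $\overline S$ and $C$ are homothetic parallelotopes.}

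\bigskip
In 1997, C. A. Rogers and C. Zong \cite{RZ} obtained a bound of order $\binom{2n}{n}n\log n$. In 2022, J. Wang, F. Xue and C. Zong \cite{WXZ} reached the correct exponential rate by proving
$$b_C(S)=O(2^n\, n\log n).$$
A bound of the same order follows from the work of Y. Gorodzha \cite{Gorodzha}, which is discussed in Section 2.

Our concern is the exact constant $2^n$. M. Hujter and Z. L\'angi \cite{HL} introduced the {\it $k$-fold Borsuk number} $b_{C,k}(S)$. It is the least number of sets of diameter less than $d_C(S)$, repetitions allowed, such that every point of $S$ belongs to at least $k$ of them. Z. L\'angi and M. Nasz\'odi \cite{LN} studied it in normed spaces. Since $b_{C,k}(S)\le k\,b_C(S)$, the conjecture predicts that $b_{C,k}(S)\le k2^n$ for all $k$. We confirm this prediction as soon as $k$ exceeds a fixed power of the dimension.

\bigskip\noindent
{\bf Theorem 1.1.} {\it There is an absolute constant $c$ such that, if $n\ge 2$ and $k\ge n^c$, then every bounded set $S$ with at least two points in an $n$-dimensional space $M_C$ satisfies
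$$b_{C,k}(S)\le k2^n.$$
Equality occurs exactly when $\overline S$ and $C$ are homothetic parallelotopes.}

\bigskip\noindent
{\bf Remark 1.1.} The theorem does not settle the original conjecture, which is the case $k=1$, and it does not improve the known bounds for that case. The constant $c$ is effective, but we have not tried to make it small.

\vspace{0.6cm}
\noindent
{\LARGE\bf 2. Hadwiger's Conjecture for Multiple Coverings}

\bigskip\noindent
Let $K\subset\R^n$ be a convex body, with interior $\inn(K)$ and volume $|K|$. A {\it smaller homothet} of $K$ is a set $u+\alpha K$ with $0<\alpha<1$. Let $h_k(K)$ be the least number of smaller homothets, repetitions allowed, which cover every point of $K$ at least $k$ times. In the language of illumination, this quantity was studied by K. Sriamorn \cite{Sriamorn}. The following conjecture \cite{Hadwiger} is stronger than that of Boltyanski and Gohberg.

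\bigskip\noindent
{\bf Hadwiger's covering conjecture.} {\it One always has $h_1(K)\le 2^n$. Equality occurs exactly when $K$ is a parallelotope.}

\bigskip
It was proved in the plane by F. W. Levi \cite{Levi}. The three-dimensional case is treated in the recent preprint \cite{AHZ}. In 2009, M. Nasz\'odi \cite{Naszodi} introduced the {\it fractional illumination number}, which can be written as
$$h^*(K)=\inf_{k}\frac{h_k(K)}{k},$$
and showed that $h^*(K)\le 2^n$ for centrally symmetric $K$. The case of equality for such bodies is due to S. Artstein-Avidan and B. A. Slomka \cite{AS}. In 2026, Y. Gorodzha \cite{Gorodzha} proved for all convex bodies that $h_1(K)=O(2^n n\log n)$ and that $h^*(K)\le 2^n$, with equality only for parallelotopes.

Consequently $h_k(K)\le k2^n$ holds once $k$ is large in terms of $K$. G. Livshyts and K. Tikhomirov \cite{LT} proved Hadwiger's conjecture in a neighbourhood of the cube, so a compactness argument makes the threshold depend on $n$ alone. That argument gives no estimate. We show that the threshold is polynomial.

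\bigskip\noindent
{\bf Theorem 2.1.} {\it There is an absolute constant $c$ such that, if $n\ge 2$ and $k\ge n^c$, then every convex body $K\subset\R^n$ satisfies
$$h_k(K)\le k2^n.$$
Equality occurs exactly when $K$ is a parallelotope.}

\bigskip
If $h^*(K)$ is noticeably below $2^n$, a fractional covering can be rounded at random. The difficulty lies with the remaining bodies, for which the rounding must lose nothing. We first determine their shape. The next theorem is a quantitative form of Gorodzha's characterization of equality.

\bigskip\noindent
{\bf Theorem 2.2.} {\it There is an absolute constant $c'$ such that, if $n\ge 2$, $\varepsilon>0$ and $h^*(K)\ge(1-\varepsilon)2^n$, then $K$ lies in a parallelotope $Q$ with}
$$|Q\setminus K|\le n^{c'}\varepsilon^{1/15}|Q|.$$

\medskip
Closeness in volume does not force $K$ into a small Banach-Mazur neighbourhood of the cube. An example is the cube $[-1,1]^n$ cut by the slab $|x_1+\dots+x_n|\le n^{2/3}$. Hence \cite{LT} cannot be applied, and Section 4 gives a separate construction for these bodies.

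We use two classical facts (see \cite{Schneider}). By John's theorem, $K$ has an affine image with $B\subseteq K\subseteq nB$, where $B$ is the Euclidean unit ball. By the Brunn-Minkowski inequality, $|K\cap(K+d)|^{1/n}$ is a concave function of $d\in K-K$. We also need two standard lemmas. The first is Boltyanski's passage from illumination to covering. For $x\in K$ put
$$\Gamma(x)=\{u\in\R^n:\ x-tu\in\inn(K)\ \mbox{for some}\ t>0\}.$$

\medskip\noindent
{\bf Lemma 2.1.} {\it If for every $x\in K$ at least $k$ terms of the sequence $u_1,\dots,u_N$ lie in $\Gamma(x)$, then $h_k(K)\le N$.}

\medskip\noindent
{\bf Proof.} Let $U_t$ be the set of points of $K$ lying in at least $k$ of the sets $tu_i+\inn(K)$. It is relatively open in $K$. By convexity it increases to $K$ as $t$ decreases to $0$. By compactness, $U_t=K$ for some $t$. A second use of compactness replaces the $N$ open sets by smaller homothets. \hfill{$\Box$}

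\bigskip\noindent
{\bf Lemma 2.2 (Chernoff's inequality, see \cite[Appendix A]{Alon}).} {\it Let $0<\gamma\le 1$. A sum of independent $\{0,1\}$-valued random variables with mean at least $(1+\gamma)k$ is less than $k$ with probability at most $\exp(-\gamma^2k/4)$.}

\vspace{0.6cm}
\noindent
{\LARGE\bf 3. Nearly Extremal Bodies}

\bigskip\noindent
From now on $n\ge 2$. The notation $a\lesssim b$ means that $a\le n^{c_0}b$ for an absolute constant $c_0$. For a vector $x$, $|x|$ is its Euclidean length. We write $\TV(U,V)$ for the total variation distance $\sup_A|\PP(U\in A)-\PP(V\in A)|$.

Throughout this section $B\subseteq K\subseteq nB$, $0<\varepsilon\le 1$ and $\lambda=1+\varepsilon/n$. We assume that $\mu$ is a finitely supported probability measure on $\lambda K$ such that
$$\mu(u+K)\le(1+\varepsilon)2^{-n}\quad\mbox{for all}\ u\in\R^n.\eqno(3.1)$$
The aim is to show that $K$ almost fills a parallelotope.

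Let $X$, $Y$ and $Z$ be independent, with $X$ and $Y$ distributed according to $\mu$ and $Z$ uniform in $K$. Put $D=X-Y$ and
$$p(u)=\mu(u-K),\qquad q(u)=\mu(u+K),\qquad g(d)=\frac{|K\cap(K+d)|}{|K|}.$$
Then $X+Z$ has density $p/|K|$, and $g$ is even. For $|d|\le 1$ both $(1-|d|)K$ and its translate by $d$ lie in $K$. Hence, for every $d$,
$$\TV(Z,Z+d)=1-g(d)\le n|d|.\eqno(3.2)$$

The first half of the following lemma is the computation of Gorodzha \cite{Gorodzha}, with the error retained. The second half is the main new ingredient. It says that almost all overlap between the translates $x+K$ comes from pairs which nearly coincide.

\bigskip\noindent
{\bf Lemma 3.1.} {\it We have}
$$\TV(X+Z,2Z)\le 2\sqrt\varepsilon\eqno(3.3)$$
{\it and}
$$\E\big[g(D)|D|^2\big]\lesssim\sqrt\varepsilon\,2^{-n}.\eqno(3.4)$$

\medskip\noindent
{\bf Proof.} Let $\omega$ be the indicator of the event $Z+D\in K$, and let $m=\E\,\omega$. Then
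$$\E[\omega\,|\,X,Y]=g(D),\quad \E[\omega\,|\,X,Z]=p(X+Z),\quad \E[\omega\,|\,Y,Z]=q(Y-Z).\eqno(3.5)$$
The last identity and (3.1) give $m\le(1+\varepsilon)2^{-n}$. The second gives $m=\int p^2/|K|$. The function $p$ has integral $|K|$ and vanishes outside $(1+\lambda)K$, and $(1+\lambda)^n\le 2^ne^{\varepsilon/2}$. Using the Cauchy-Schwarz inequality for the lower bound, we get
$$1\le(1+\lambda)^n m\le(1+\varepsilon)e^{\varepsilon/2}\le 1+3\varepsilon.\eqno(3.6)$$
Thus the density of $X+Z$ relative to the law of $(1+\lambda)Z$ has variance at most $3\varepsilon$. It follows that $\TV(X+Z,(1+\lambda)Z)\le\sqrt{\varepsilon}$. Since $\TV((1+\lambda)Z,2Z)\le\varepsilon/2$, we obtain (3.3).

The map $(x,y,z)\mapsto(y,x,z+x-y)$ preserves the measure
$${\bf 1}_K(z)\,{\bf 1}_K(z+x-y)\,d\mu(x)\,d\mu(y)\,dz.$$
Therefore $\E[\omega|Z+D|^2]=\E[\omega|Z|^2]$. Put $P_+=p(X+Z)$ and $P_-=q(X-Z)$. Expanding the square and using (3.5), we find
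$$\E\big[g(D)|D|^2\big]=2\,\E\big[\omega\langle Y-X,Z\rangle\big]=2\,\E\big[(P_--P_+)\langle X,Z\rangle\big].\eqno(3.7)$$
Both $P_+$ and $P_-$ have mean $m$. By (3.6), $m\ge(1-\varepsilon/2)2^{-n}$, so (3.1) gives
$$\E|P_--m|=2\,\E\max\{P_--m,0\}\le 3\varepsilon 2^{-n}.$$
Next, $\E[1/P_+]=|\{p>0\}|/|K|\le(1+\lambda)^n$. By (3.6),
$$\E\,\frac{(P_+-m)^2}{P_+}=m^2\,\E\frac1{P_+}-m\le 3\varepsilon m.$$
The Cauchy-Schwarz inequality now gives $\E|P_+-m|\le\sqrt{3\varepsilon}\,m$. As $|\langle X,Z\rangle|\le 2n^2$, (3.4) follows from (3.7). \hfill{$\Box$}

\bigskip
Let $f$ be the gauge of $K$, let $s$ be its support function and let $K^\circ=\{\theta:\ s(\theta)\le 1\}$. Then $K^\circ\subseteq B$, and $f=\max_{\theta\in K^\circ}\langle\theta,\cdot\rangle$ is $1$-Lipschitz. For $z\in K$ and $0<\sigma<1$ define
$$\Theta_\sigma(z)=\{\theta\in K^\circ:\ \langle\theta,z\rangle\ge 1-\sigma\}.$$
These are the functionals which almost support $K$ at $z$. At most points near the boundary they almost coincide. We give the empty set diameter $0$.

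\bigskip\noindent
{\bf Lemma 3.2.} {\it For $0<\sigma,t<1$,}
$$\E\big[{\bf 1}_{\{f(Z)>1-t\}}\,\diam\Theta_\sigma(Z)\big]\le 4n^3t\sqrt\sigma.$$

\medskip\noindent
{\bf Proof.} Put $\Theta=\Theta_\sigma(Z/f(Z))$. This set contains $\Theta_\sigma(Z)$. It is independent of $f(Z)$, and $\PP(f(Z)>1-t)\le nt$. So it suffices to show that $\E\,\diam\Theta\le 4n^2\sqrt\sigma$.

Every $\theta\in\Theta$ satisfies $\langle\theta,\cdot\rangle\le f$ and $\langle\theta,Z\rangle\ge f(Z)-\sigma$. Let $e$ be a unit vector and $r=\sqrt\sigma$. Then
$$\pm r\langle\theta,e\rangle\le f(Z\pm re)-f(Z)+\sigma.$$
With $\varphi(z)=f(z+re)-f(z)$, the width of $\Theta$ in direction $e$ is therefore at most
$$\frac{\varphi(Z)-\varphi(Z-re)+2\sigma}{r}.$$
Since $|\varphi|\le r$, (3.2) bounds the mean of this quantity by $2nr+2r\le 4n\sqrt\sigma$. Summing over the $n$ coordinate directions completes the proof. \hfill{$\Box$}

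\bigskip
For $\theta\in K^\circ$ and $x\in\lambda K$, let
$$\Delta_\theta(x)=\min\{s(\theta)-\langle\theta,x\rangle,\ s(-\theta)+\langle\theta,x\rangle\}.$$
It measures how far $x$ is from the nearer of the two supporting hyperplanes of $K$ orthogonal to $\theta$. Since $x$ is within distance $\varepsilon$ of $K$, we have
$$-\varepsilon\le\Delta_\theta(x)\le n,\qquad |\Delta_\theta(x)-\Delta_{\theta'}(x)|\le 3n|\theta-\theta'|.\eqno(3.8)$$
We fix the parameters
$$a=\frac1{8n^2},\qquad t=\varepsilon^{1/7},\qquad w=2nt,\qquad \sigma=5n^2t.$$

\medskip\noindent
{\bf Lemma 3.3.} {\it Suppose that $\sigma<1$. There is a number $\eta\lesssim\varepsilon^{1/14}$ such that, for every unit vector $e$, some $\theta\in K^\circ$ satisfies}
$$\langle\theta,e\rangle\ge a\quad\mbox{\it and}\quad \E\,\Delta_\theta(X)\le\eta.$$

\medskip\noindent
{\bf Proof.} We push the point $X+Z$ just outside $X+K$. Typically it then either leaves $2K$ or enters a translate $y+K$ with $y$ almost antipodal to $X$.

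Let $\mathcal A$ be the event $f(Z+te)>1+at$. All chords of $K$ have length at most $2n$, so $\PP(Z+te\notin K)\ge t/(2n)$. Also
$$\PP\big(1<f(Z+te)\le 1+at\big)\le(1+at)^n-1\le 2nat=\frac t{4n}.$$
Hence
$$\PP(\mathcal A)\ge\frac t{4n}.\eqno(3.9)$$
Let $\theta_Z\in K^\circ$ be the gradient of $f$ at $Z+te$, which exists almost surely. On $\mathcal A$ we have $\langle\theta_Z,Z+te\rangle>1+at$, and therefore
$$\langle\theta_Z,e\rangle>a,\qquad \theta_Z\in\Theta_\sigma(Z),\qquad f(Z)>1-t.\eqno(3.10)$$

Put $U=X+Z+te$. We exclude two unlikely events. Let
$$G=\{u\in 2K:\ p(u)<2^{-n-1}\}.$$
Then $\PP(X+Z\in G)\le\frac12\PP(2Z\in G)$, so (3.3) gives $|G|\le 4\sqrt\varepsilon\,|2K|$. Applying (3.3) to the set $G-te$, we see that the event $\mathcal B_1=\{U\in G\}$ has
$$\PP(\mathcal B_1)\le 6\sqrt\varepsilon.\eqno(3.11)$$

Next, let $F=\{d\in(1-w)(K-K):\ |d|>at\}$, and let $\mathcal B_2$ be the event
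$$\mu\{y:\ U-y\in K,\ X-y\in F\}\ge 2^{-n-1}.$$
If $d\in F$, then $d'=d-(2n-1)te$ lies in $(1-w)(K-K)+wB\subseteq K-K$, and
$$d=\Big(1-\frac1{2n}\Big)(d+te)+\frac1{2n}\,d'.$$
The concavity of $g^{1/n}$ gives $g(d)\ge(1-\frac1{2n})^ng(d+te)\ge\frac12g(d+te)$. By Markov's inequality and (3.4),
$$\PP(\mathcal B_2)\le 2^{n+1}\E\big[{\bf 1}_F(D)\,g(D+te)\big]\le\frac{2^{n+2}}{a^2t^2}\,\E\big[g(D)|D|^2\big]\lesssim\frac{\sqrt\varepsilon}{t^2}.\eqno(3.12)$$

We claim that on $\mathcal A\setminus(\mathcal B_1\cup\mathcal B_2)$ there is a functional $\theta'$ with
$$\theta'\in\Theta_\sigma(Z),\qquad \Delta_{\theta'}(X)\le\sigma.\eqno(3.13)$$

\smallskip\noindent
{\it Case 1: $U\notin 2K$.} Choose $\theta'\in K^\circ$ with $\langle\theta',U\rangle>2$. Since $\langle\theta',X\rangle\le\lambda$ and $\langle\theta',Z\rangle\le 1$, we get $\langle\theta',Z\rangle>1-t-\varepsilon$ and $\langle\theta',X\rangle>1-t$. This gives (3.13).

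\smallskip\noindent
{\it Case 2: $U\in 2K$.} Since $\mathcal B_1$ fails, $p(U)\ge 2^{-n-1}$. Since $\mathcal B_2$ fails, there is a point $y\in\lambda K$ such that
$$z'=Z+te+X-y\in K,\qquad X-y\notin F.$$
The inequality $|X-y|\le at$ would imply $f(Z+te)\le 1+at$, contrary to $\mathcal A$. So $y-X\notin(1-w)(K-K)$. As $s\le n$ on unit vectors, some unit vector $\xi$ satisfies
$$\langle\xi,y-X\rangle>s(\xi)+s(-\xi)-2nw.$$
Using $\langle\xi,z'\rangle\ge-s(-\xi)$ and $\langle\xi,y\rangle\le s(\xi)+\varepsilon$, we deduce that
$$\langle\xi,Z\rangle>s(\xi)-2nw-t,\qquad s(-\xi)+\langle\xi,X\rangle<2nw+\varepsilon.$$
Here $s(\xi)\ge 1$, $\varepsilon\le t$ and $2nw+t\le\sigma$. So $\theta'=\xi/s(\xi)$ satisfies (3.13), and the claim is proved.

\smallskip
By (3.8), (3.10) and (3.13), on $\mathcal A\setminus(\mathcal B_1\cup\mathcal B_2)$ we have
$$\Delta_{\theta_Z}(X)\le\sigma+3n\,\diam\Theta_\sigma(Z).$$
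Lemma 3.2, together with (3.9), (3.11) and (3.12), now yields
$$\E\big[\Delta_{\theta_Z}(X)\,\big|\,\mathcal A\big]\le\sigma+48n^5\sqrt\sigma+\frac{4n^2}{t}\,\PP(\mathcal B_1\cup\mathcal B_2)\lesssim\sqrt t+\frac{\sqrt\varepsilon}{t^3}=2\varepsilon^{1/14}.$$
Both $\mathcal A$ and $\theta_Z$ depend only on $Z$, which is independent of $X$. Hence some value taken by $\theta_Z$ on $\mathcal A$ has the required properties. \hfill{$\Box$}

\bigskip\noindent
{\bf Lemma 3.4.} {\it There is an absolute constant $c_1\ge 1$ such that, under the assumption $(3.1)$, $K$ lies in a parallelotope $Q$ with}
$$|Q\setminus K|\le n^{c_1}\varepsilon^{1/15}|Q|.$$

\medskip\noindent
{\bf Proof.} If $\sigma\ge 1$, then $1\lesssim\varepsilon^{1/15}$ and any parallelotope containing $K$ will do. So let $\sigma<1$ and consider the compact set
$$\mathcal G=\{\theta\in K^\circ:\ \E\,\Delta_\theta(X)\le\eta\}.$$
By Lemma 3.3 it spans $\R^n$. Choose $\theta_1,\dots,\theta_n\in\mathcal G$ with $|\det(\theta_1,\dots,\theta_n)|$ maximal. By Cramer's rule, every element of $\mathcal G$ is a linear combination of the $\theta_i$ with coefficients in $[-1,1]$. Lemma 3.3 then gives
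$$a|z|\le\sum_{i=1}^n|\langle\theta_i,z\rangle|\quad\mbox{for all}\ z\in\R^n.\eqno(3.14)$$
Define
$$Q=\{z:\ -s(-\theta_i)\le\langle\theta_i,z\rangle\le s(\theta_i),\ i=1,\dots,n\}.$$
Then $K\subseteq Q$, and $\diam Q\le 16n^4$ by (3.14).

Let $V=V(X)$ be a vertex of $Q$ with $|\langle\theta_i,X-V\rangle|=|\Delta_{\theta_i}(X)|$ for all $i$. By (3.8) and (3.14), $\E|X-V|\le n(\eta+2\varepsilon)/a$. With (3.2) and (3.3), this shows that
$$\beta:=\TV(V+Z,2Z)\lesssim\varepsilon^{1/14}.$$
For any set $\mathcal V$ of vertices of $Q$,
$$\PP(V\in\mathcal V)\le\PP(V+Z\in\mathcal V+K)\le\PP(2Z\in\mathcal V+K)+\beta\le 2^{-n}\#\mathcal V+\beta.$$
So $V$ is within total variation distance $\beta$ of a uniformly chosen vertex.

Let $V_1,V_2,\dots$ be uniformly chosen vertices of $Q$ and let $W_0$ be uniform in $Q$, all independent of each other and of $Z$. Put $Z_0=Z$ and
$$Z_j=\tfrac12(V_j+Z_{j-1}),\qquad W_j=\tfrac12(V_j+W_{j-1}).$$
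We have shown that $\TV(Z_1,Z_0)\le 2\beta$. A step of a Markov chain does not increase total variation, so $\TV(Z_j,Z_0)\le 2j\beta$. In particular $\PP(Z_j\in K)\ge 1-2j\beta$.

On the other hand, every $W_j$ is uniform in $Q$, and $|W_j-Z_j|\le 2^{-j}\diam Q$. Take $j=\lceil\log_2(1/\varepsilon)\rceil$. Then $Z_j\in K$ implies $W_j\in(1+16n^4\varepsilon)K$, so
$$1-2j\beta\le(1+16n^4\varepsilon)^n\,\frac{|K|}{|Q|}.$$
Thus $|Q\setminus K|/|Q|\le 2j\beta+16n^5\varepsilon\lesssim\varepsilon^{1/15}$. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\LARGE\bf 4. Proofs of the Theorems}

\bigskip\noindent
We first treat bodies which almost fill a parallelotope. In Lemmas 4.1--4.3, $Q=[-1,1]^n$. The standard basis is $e_1,\dots,e_n$, and $A\ominus T=\{z:\ z+T\subseteq A\}$.

\bigskip\noindent
{\bf Lemma 4.1.} {\it If $K\subseteq Q$ is a convex body and $0<r<1$, then}
$$|(1-r)Q\setminus(K\ominus rQ)|\le|Q\setminus K|.$$

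\medskip\noindent
{\bf Proof.} Let $T=[-re_i,re_i]$, and let $A\subseteq A'$ be compact convex sets. Passing from $A$ to $A\ominus T$ shortens each chord of length $\ell$ parallel to $e_i$ by $\min\{\ell,2r\}$. This is nondecreasing in $\ell$, so $A'$ loses at least as much volume as $A$. That is,
$$|A'\ominus T|-|A\ominus T|\le|A'|-|A|.$$
Apply this for $i=1,\dots,n$ in turn, starting with $A=K$ and $A'=Q$. \hfill{$\Box$}

\bigskip
For the next two lemmas put $\tau=1/(4n)$ and $\delta=1/(50n)$. We assume that $Q$ has the least volume among the parallelotopes containing $K$, and that
$$0<|Q\setminus K|\le\delta|Q|.\eqno(4.1)$$
For a vertex $v$ of $Q$, define the {\it corner}
$$Q_v=\{x\in Q:\ |x_i-v_i|\le 2\tau\ \mbox{for all}\ i\}.$$
Let $K'=(1-\tau)^{-1}\inn(K\ominus\tau Q)$. Then $K'\subseteq Q$. Since $(1-\tau)^{-n}\le 4/3$, Lemma 4.1 gives
$$|Q\setminus K'|\le\tfrac43\,\delta|Q|.\eqno(4.2)$$

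Part (ii) of the next lemma is needed only for the case of equality. The idea of saving one direction near the cube by means of a minimal circumscribed parallelotope comes from \cite{LT}.

\bigskip\noindent
{\bf Lemma 4.2.} (i) {\it If $x\in K\cap Q_v$, then $v-K'\subseteq\Gamma(x)$.}

(ii) {\it There are $2^n-1$ vectors such that, for every point $x$ of $K$ lying in a corner, one of them belongs to $\Gamma(x)$.}

\medskip\noindent
{\bf Proof.} (i) The point $v+(x-v)/\tau$ lies in $Q$. So for $z\in K'$,
$$x-(1-\tau)(v-z)=(1-\tau)z+\tau\Big(v+\frac{x-v}{\tau}\Big)\in\inn(K).$$

(ii) By (i), one vector suffices for each corner. We are done if some corner misses $K$, so suppose that $K$ meets them all. Then the support function of $K$ at $\theta$ is at least $(1-2\tau)\sum|\theta_i|$, which means that $(1-2\tau)Q\subseteq K$.

Let $d\ge 0$ be the least number with $(1-d)Q\subseteq K$. Then $0<d\le 2\tau\le 1/4$. Some vertex of $(1-d)Q$ lies on the boundary of $K$. After reflections we may assume that it is $(1-d)v$ with $v=(1,\dots,1)$. An outer normal of $K$ at this point is also one of $(1-d)Q$, so its coordinates are nonnegative. Hence every $x\in K$ has a coordinate $x_j\le 1-d$. It follows that the $n$ boxes
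$$P_j=\{x:\ -1\le x_j\le 1-d,\ \ 1-2\tau\le x_i\le 1\ \mbox{for}\ i\ne j\}$$
cover $K\cap Q_v$, as well as the corners at the $n$ vertices adjacent to $v$.

For each $j$ we have $2e_j\in K-K$. Otherwise there would be a functional $\theta$ with $\langle\theta,e_j\rangle=1$ whose range on $K$ has length less than $2$. Replacing the slab $|x_j|\le 1$ by the corresponding slab would give a smaller parallelotope containing $K$. So $K$ contains a segment $I_j$ of length $2$ parallel to $e_j$, and hence the box
$$\tfrac34I_j+\tfrac14(1-d)Q.$$
The $j$-th side of this box has length $2-d/2>2-d$. Its other sides have length $(1-d)/2>2\tau$. Therefore $P_j\subseteq u_j+\inn(K)$ for some $u_j$, and $u_j\in\Gamma(x)$ for all $x\in K\cap P_j$. These $n$ vectors serve $n+1$ corners, which proves (ii). \hfill{$\Box$}

\bigskip\noindent
{\bf Lemma 4.3.} {\it Under the assumptions above, $h_k(K)\le k2^n-1$ for every $k\ge 10^4n^3\log n$.}

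\medskip\noindent
{\bf Proof.} For each vertex $v$ of $Q$ choose $k-1$ vectors uniformly from $v-K'$, all independently. Add the vectors of Lemma 4.2 (ii). This gives $k2^n-1$ vectors. By Lemma 4.2, whatever the outcome, $\Gamma(x)$ contains at least $k$ of them when $x\in K$ lies in a corner.

Now let $x\in K$ lie in no corner. Put $\rho=\delta/n$, and let $y$ be obtained by rounding each coordinate of $x$ towards zero to a multiple of $\rho$. Then $|y_j|<1-2\tau$ for some $j$, and we take the first such $j$. Define the box
$$A=\big\{u:\ |u_j-(1+\tau)y_j|\le 1+\tau,\ \ |u_i-y_i|\le 1\ \mbox{for}\ i\ne j\big\}.$$
Its volume is $(1+\tau)|Q|$. It lies in $2Q$, because $(1+\tau)(2-2\tau)<2$. It also lies in $(1+\tau)(y-Q)$, because each interval $[y_i-1,y_i+1]$ contains $0$.

Let $L=\inn(K\ominus\rho Q)$ and
$$\Omega_y=A\cap(1+\tau)(y-L).$$
If $u=(1+\tau)(y-z)$ with $z\in L$, then $x-u/(1+\tau)=z+(x-y)\in\inn(K)$. Hence $\Omega_y\subseteq\Gamma(x)$. By Lemma 4.1, $|Q\setminus L|\le(n\rho+\delta)|Q|=2\delta|Q|$. Since $(1+\tau)^n\le 4/3$,
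$$|\Omega_y|\ge\big(1+\tau-\tfrac83\delta\big)|Q|.$$

The cubes $v-Q$ tile $2Q$. For almost every $z\in Q$, at most two vertices $v$ satisfy $v-z\in A$. So (4.2) gives
$$\sum_v\frac{|\Omega_y\cap(v-K')|}{|K'|}\ge\frac{|\Omega_y|-2|Q\setminus K'|}{|Q|}\ge 1+\tau-\frac{16}{3}\delta\ge 1+\frac1{8n}.$$
The number of random vectors in $\Omega_y$ therefore has mean at least
$$(k-1)\Big(1+\frac1{8n}\Big)\ge k\Big(1+\frac1{16n}\Big).$$
By Lemma 2.2, it is less than $k$ with probability at most $\exp(-k/(1024n^2))$. There are at most $(100n^2+1)^n\le n^{9n}$ possible points $y$. So with positive probability every $\Omega_y$ receives at least $k$ vectors, and Lemma 2.1 applies. \hfill{$\Box$}

\bigskip
The last lemma separates the nearly extremal bodies from the others.

\bigskip\noindent
{\bf Lemma 4.4.} {\it Let $K\subset\R^n$ be a convex body and $0<\varepsilon\le 1$. At least one of the following holds.}

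(a) {\it $K$ lies in a parallelotope $Q$ with $|Q\setminus K|\le n^{c_1}\varepsilon^{1/15}|Q|$.}

(b) {\it $h^*(K)\le 2^n/(1+\varepsilon)$, and $h_k(K)\le k2^n-1$ for all $k>16\,\varepsilon^{-2}n\log(9n^2/\varepsilon)$.}

\medskip\noindent
{\bf Proof.} By affine invariance we may assume that $B\subseteq K\subseteq nB$. Let $\lambda=1+\varepsilon/n$, and let $\Lambda$ be a maximal $\varepsilon/(2n)$-separated subset of $\lambda K$. Comparing volumes gives $\#\Lambda\le(9n^2/\varepsilon)^n$.

If some probability measure on $\Lambda$ satisfies (3.1), then (a) holds by Lemma 3.4. Suppose that none does. There are only finitely many sets $\Lambda\cap(u+K)$. So the minimax theorem provides a finitely supported probability measure $\pi$ with
$$\pi\{u:\ x\in u+K\}\ge(1+\varepsilon)2^{-n}\quad\mbox{for all}\ x\in\Lambda.$$
If translates $u_i+K$ cover $\Lambda$ at least $k$ times, then the sets $u_i+(1+\frac{\varepsilon}{2n})K$ cover $\lambda K$ at least $k$ times. These sets are smaller homothets of $\lambda K$. Hence it suffices to cover $\Lambda$.

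Taking $\lceil k2^n\pi(\{u\})/(1+\varepsilon)\rceil$ copies of each $u+K$ and letting $k\to\infty$, we get $h^*(K)\le 2^n/(1+\varepsilon)$.

For the second assertion we use the usual random rounding. Draw $k2^n-1$ vectors $u_i$ independently from $\pi$. The expected number of translates $u_i+K$ containing a given $x\in\Lambda$ is at least $k(1+\varepsilon)-1\ge k(1+\varepsilon/2)$. By Lemma 2.2, the probability that some point of $\Lambda$ is covered fewer than $k$ times is at most
$$(9n^2/\varepsilon)^n\exp(-\varepsilon^2k/16)<1.$$
So (b) holds. \hfill{$\Box$}

\bigskip\noindent
{\bf Proof of Theorem 2.2.} Take $c'=c_1+1$. If $\varepsilon>1/3$, then $n^{c'}\varepsilon^{1/15}>1$ and there is nothing to prove. Otherwise apply Lemma 4.4 with $3\varepsilon$ in place of $\varepsilon$. Since $1/(1+3\varepsilon)<1-\varepsilon$, alternative (b) is impossible. Alternative (a) gives the assertion. \hfill{$\Box$}

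\bigskip\noindent
{\bf Proof of Theorem 2.1.} A parallelotope is covered by $2^n$ smaller homothets, and no smaller homothet contains two of its vertices. So $h_k=k2^n$ for parallelotopes.

Suppose that $K$ is not a parallelotope. Put $\varepsilon=(50n^{c_1+1})^{-15}$, and choose the absolute constant $c$ so that, for all $n\ge 2$,
$$n^c>\max\big\{10^4n^3\log n,\ 16\,\varepsilon^{-2}n\log(9n^2/\varepsilon)\big\}.$$
Let $k\ge n^c$ and apply Lemma 4.4. In case (b) we have $h_k(K)\le k2^n-1$. In case (a), $K$ fills at least a fraction $1-1/(50n)$ of some parallelotope containing it. The same is then true for a containing parallelotope of least volume. After an affine map, that parallelotope is $[-1,1]^n$ and (4.1) holds. Lemma 4.3 again gives $h_k(K)\le k2^n-1$. \hfill{$\Box$}

\bigskip\noindent
{\bf Proof of Theorem 1.1.} Let $K=\overline S$, regarded as a convex body in its affine hull. Then $d_C(K)=d_C(S)$, and smaller homothets of $K$ have smaller diameter. Hence
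$$b_{C,k}(S)\le h_k(K).$$
A segment has $h_k=2k$. So Theorem 2.1 gives $b_{C,k}(S)\le k2^n$, with strict inequality unless $K$ is an $n$-dimensional parallelotope.

In the remaining case we may assume that $K=[0,1]^n$ and $d_C(K)=1$. Then $[-1,1]^n\subseteq C$.

Suppose first that $C=[-1,1]^n$. The vertices of $K$ are at mutual distance $1$ and lie in the closure of $S$. Given finitely many sets of diameter less than $1$, we can therefore choose $2^n$ points of $S$, no two of which lie in the same set. Thus $b_{C,k}(S)=k2^n$.

Suppose finally that $C\ne[-1,1]^n$. If $e_j$ is a boundary point of $C$, then a supporting hyperplane of $C$ at $e_j$ supports $[-1,1]^n$ at the centre of a facet, so it is $x_j=1$. This cannot happen for every $j$. We may thus assume that $\|e_1\|_C<1$. Choose $0<r<1-\|e_1\|_C$. The hyperplanes $x_i=r$ cut $K$ into $2^n$ boxes, each of diameter less than $1$. Two of them together form $[0,1]\times[0,r]^{n-1}$, whose diameter is at most $\|e_1\|_C+r<1$. Hence $b_C(S)\le 2^n-1$, and so $b_{C,k}(S)<k2^n$. \hfill{$\Box$}

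\end{document}
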